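# Normalization for a Cubical Language of Bishop Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** XTT is the cubical type theory of Sterling, Angiuli and Gratzer in which uniqueness of identity proofs holds definitionally. They proved that its closed booleans are constants. We prove normalization for all open types and terms, and deduce that judgmental equality and type checking are decidable. We do the same for a variant in which every type is boundary separated and the universes form an infinite cumulative hierarchy. For that variant some internal injectivity of type constructors is needed: if none is supplied, equality is undecidable.

## 1. Introduction

A type checker rarely meets a closed term. Whenever it passes under a binder it must compare expressions with free variables, and a theorem about closed booleans says nothing about such comparisons. Canonicity shows that a theory has enough equations to compute. Normalization shows that it has few enough to be checked.

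The gap matters for XTT [SAG19, SAG22], which was proposed as a checkable alternative to extensional type theory. Its designers proved canonicity, conjectured in [SAG19] that typing can be decided, and left the question aside in [SAG22, §2.3.4]. To our knowledge it has remained open.

### 1.1. Equality in XTT

Two rules are responsible for the difficulty.

*Boundary separation* identifies elements of a small type that agree on the boundary of a dimension. It can equate a stuck term with a constructor: if $p$ is a variable path from $\mathsf{tt}$ to $\mathsf{tt}$, then $p(i)=\mathsf{tt}$. One cannot respond by substituting all dimension variables away, because the universe of [SAG22] is not itself separated. Moreover, the boolean eliminator carries small data into large types.

*Regularity* makes coercion along a constant line of types the identity. Whether a coercion is stuck therefore depends on a judgmental equality, which is the relation we are trying to decide.

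### 1.2. Metatheory

#### 1.2.1. Cubical type theory

Sterling and Angiuli [SA21] proved normalization for Cartesian cubical type theory; Huang [Hua26] gives an explicit account of their normal forms. That theory has neither of the two rules above, and no type-case. We borrow their central idea, the *stabilized neutral*: a neutral term accompanied by computability data wherever a dimension substitution unblocks it. The surrounding method of proof-relevant reflection and reification comes from [AHS95, Fio02, Coq19].

#### 1.2.2. Observational type theory

Pujet and Tabareau proved normalization and decidability for observational type theories [PT22], later including a rule that a cast between convertible types is the identity [PT24]. As in that work, we need an equality test only where structural computation of a cast has stopped. Their theories have no interval or face formulas, and obtain uniqueness of proofs from a sort of strict propositions.

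#### 1.2.3. Our contribution

A *world* is a context without face assumptions. Equality in any context reduces effectively to equality in finitely many worlds (Lemma 2.3).

**Theorem A.** *In XTT as specified in [SAG22], with or without type-case, every type and term in a world has a unique normal form, and that form is computable. Two types, or two terms of one type, are judgmentally equal exactly when their normal forms coincide. In arbitrary contexts, equality and type checking are decidable, and $\Pi$, $\Sigma$ and $\mathsf{Path}$ are injective.*

The earlier design [SAG19] separates all types and has a cumulative hierarchy of universes. Section 7 gives a Tarski-style presentation of that design, called $\mathrm{XTT}^\partial$.

**Theorem B.** *The conclusions of Theorem A hold for $\mathrm{XTT}^\partial$ equipped with type-case, with operators witnessing injectivity of the codes for $\Pi$ and $\Sigma$, or with both.*

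**Theorem C.** *In $\mathrm{XTT}^\partial$ equipped with neither, equality of booleans in a certain fixed context is undecidable, and so is type checking.*

Theorem C turns the informal motivation for type-case in [SAG22, §2.3.4] into a theorem.

The proof of Theorem A rests on showing that the computability structures of small types are *sheaves* for the corners of a cube. Boundary separation and composition then come for free. Coercion need only be defined in contexts without dimension variables, where the test for regularity is stable under every renaming.

## 2. XTT

### 2.1. The rules

We recall the theory of [SAG22, §2]. Contexts are extended by $x:A$, by $i:\mathbb I$, and by face formulas $\phi$. A dimension is a variable or a constant $\varepsilon\in\{0,1\}$. Formulas are generated by $r=s$ and $\phi\vee\psi$, and $\partial r$ abbreviates $r=0\vee r=1$. Under a disjunction, types and terms can be defined by cases, with $\beta$ and $\eta$ laws. Under $0=1$ there is exactly one type, with exactly one element.

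The types are the following.

- $\Pi$, $\Sigma$ and $\mathsf{Path}(i.A,a_0,a_1)$, with $\beta$ and $\eta$ laws and $p(\varepsilon)=a_\varepsilon$.
- $\mathsf{Bool}$, with a dependent eliminator $\mathsf{if}$ into arbitrary types.
- A universe $\mathsf U$ with decoding $\mathsf{El}$. Its codes $\pi(B,x.C)$, $\sigma(B,x.C)$, $\mathsf{path}(i.B,a_0,a_1)$ and $\mathsf{bool}$ decode strictly to the corresponding types. *Type-case* eliminates $\mathsf U$ into arbitrary types, with one branch and one $\beta$ law for each code constructor.

A type of the form $\mathsf{El}(A)$ is *small*. Small types satisfy boundary separation:
$$\text{if }\ \Gamma,\partial r\vdash a=b:\mathsf{El}(A),\ \text{ then }\ \Gamma\vdash a=b:\mathsf{El}(A).$$

For a line of codes $i.A$, coercion $\mathsf{coe}^{r\to r'}_{i.A}$ maps $\mathsf{El}(A(r))$ to $\mathsf{El}(A(r'))$. It is the identity if $r=r'$, and also if $A$ is constant in $i$ (regularity). It computes as follows:
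$$
\begin{aligned}
\mathsf{coe}^{r\to r'}_{i.\pi(B,x.C)}\,t&=\lambda x.\ \mathsf{coe}^{r\to r'}_{i.C[\tilde x(i)/x]}\,t(\tilde x(r)),
&\tilde x(j)&=\mathsf{coe}^{r'\to j}_{i.B}\,x,\\
\mathsf{coe}^{r\to r'}_{i.\sigma(B,x.C)}\,t&=\big(\tilde t(r'),\ \mathsf{coe}^{r\to r'}_{i.C[\tilde t(i)/x]}\,\mathsf{snd}\,t\big),
&\tilde t(j)&=\mathsf{coe}^{r\to j}_{i.B}\,\mathsf{fst}\,t.
\end{aligned}\tag{1}
$$

Composition takes an element $a$ of $\mathsf{El}(A)$ defined under $i=r\vee\partial s$. It returns an element of $\mathsf{El}(A(r'))$ that equals $a(r')$ under $r'=r\vee\partial s$. The remaining equations of [SAG22] concern composition and coercion along path codes. They follow from boundary separation, so a model need not check them.

**Convention 2.1.** Operations carry all their annotations, as in the signature of [SAG22, §2.4]. For example, application carries $A$ and $x.B$, and path abstraction and application carry $i.A,a_0,a_1$. Types and terms are taken up to judgmental equality, and $af$ denotes $a$ under a substitution $f$. We use two standard facts about such a syntax. Its judgments are recursively enumerable. It is also initial, so every displayed model over it has a section. The metatheory is classical set theory with Grothendieck universes.

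### 2.2. Worlds and corners

**Definition 2.2.** A *map of worlds* $f:\Delta\to\Gamma$ sends the dimension variables of $\Gamma$ to dimensions of $\Delta$. It sends the term variables $x:A$ of $\Gamma$ injectively to term variables of $\Delta$ whose declared type is equal to $Af$.

The map is *inert* if it sends dimension variables to distinct dimension variables. A *vertex* is a world without dimension variables. An assignment of constants to the dimension variables of $\Gamma$ gives a vertex $\Gamma c$ and a map $c:\Gamma c\to\Gamma$, called a *corner*.

We will use these facts without comment.

- Every map into a vertex is inert.
- Every map from a vertex to $\Gamma$ is uniquely $cg$, with $c$ a corner and $g$ a map of vertices.
- Weakenings are inert, and extending an inert map under a binder keeps it inert.
- If $f$ is not inert, neither is any composite $fg$.
- If $f:\Delta\to\Gamma$ is inert, every corner of $\Gamma$ lies under some corner of $\Delta$.

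In a world, $r=s$ holds exactly when $r$ and $s$ are identical, and $\phi\vee\psi$ holds exactly when a disjunct does. To see this, interpret the theory in cubical sets with every type a point.

**Lemma 2.3.** *From a context $\Theta$ one can compute finitely many substitutions from worlds into $\Theta$, such that an equation or face formula holds in $\Theta$ iff it holds after each of them. In a world, two elements of a small type are equal iff they are equal at every corner.*

*Proof.* Repeatedly eliminate the leftmost face assumption. A disjunction splits the context in two, by case analysis and its $\eta$ law. An assumption $r=r$ is dropped, and a context assuming $0=1$ is discarded. Any other equation is removed by substituting for a variable, which gives an isomorphic context. For the second claim, apply boundary separation to each dimension variable and eliminate the resulting assumptions. ∎

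## 3. Normal forms

Normal forms are finite *trees*, taken up to renaming of bound variables. They are built from variables, dimensions, operation symbols and one new constructor. Over a world $\Gamma$, a *box* $\langle v_c\rangle_c$ has one entry for each corner $c$, and $v_c$ is a tree over $\Gamma c$. Equality of trees is decidable.

An inert map $f$ acts on trees by renaming variables and reindexing boxes: if $fd=cg$, the entry of $\langle v_c\rangle_c\,f$ at the corner $d$ is $v_cg$. Every $c$ arises from some $d$, so induction on trees shows that **this action is injective**. Maps that are not inert do not act on trees.

We define four judgments in a world: normal types $A\rhd N$, normal terms $a\rhd n:A$, neutral terms $a\rhd_{\rm ne}e:A$ and, in vertices only, points $a\rhd_{\rm pt}v:A$.

In the rules, $o(\bar a)\rhd o(\bar n)$ carries the premises that each type or term argument has the displayed normal form. Each argument is considered in the world extended by its binders, at the type prescribed by the typing rule for $o$. Dimension arguments are recorded unchanged.

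**Specification 3.1 (Types).**

- (T1) $o(\bar a)\rhd o(\bar n)$ for $o$ among $\Pi,\Sigma,\mathsf{Path},\mathsf{Bool},\mathsf U$.
- (T2) $\mathsf{El}(A)\rhd\mathsf{El}(e)$ if $A\rhd_{\rm ne}e:\mathsf U$.

A type is *basic* if it has a normal form $\mathsf{Bool}$ or $\mathsf{El}(e)$. Basic types are small.

**Specification 3.2 (Terms and points).**

- (N1) $o(\bar a)\rhd o(\bar n)$ for $o$ an abstraction, pair, path abstraction or code constructor.
- (N2) $A\rhd e:\mathsf U$ if $A\rhd_{\rm ne}e:\mathsf U$.
- (N3) $a\rhd\langle v_c\rangle_c:A$ if $A$ is basic and $ac\rhd_{\rm pt}v_c:Ac$ for every corner $c$.
- (P1) $\mathsf{tt}\rhd_{\rm pt}\mathsf{tt}$ and $\mathsf{ff}\rhd_{\rm pt}\mathsf{ff}$ at $\mathsf{Bool}$.
- (P2) $a\rhd_{\rm pt}e:A$ if $A$ is basic and $a\rhd_{\rm ne}e:A$.
- (P3) $a\rhd_{\rm pt}n:A$ if $a\rhd n:A$ and $n$ is an abstraction, pair or path abstraction.

Rule (P3) is needed because a basic type may become a function, pair or path type at a corner. We write $n^\circ$ for the entry of $n$ if $n$ is a box over a vertex, and for $n$ itself otherwise.

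**Specification 3.3 (Neutrals).**

- (E1) $x\rhd_{\rm ne}x:A$ for a variable $x:A$.
- (E2) $o(\bar a,b)\rhd_{\rm ne}o(\bar n,e)$ if the principal argument satisfies $b\rhd_{\rm ne}e$. Here $o$ is application, a projection, type-case, or path application to a dimension *variable*.
- (E3) $\mathsf{if}(\bar a)\rhd_{\rm ne}\mathsf{if}(\bar n)$ if the normal form of the scrutinee is a box whose entries are neither all $\mathsf{tt}$ nor all $\mathsf{ff}$.
- (E4) $\mathsf{coe}^{\varepsilon\to1-\varepsilon}_{i.A}\,a\rhd_{\rm ne}\mathsf{coe}(\varepsilon,i.e,K_0,K_1,n)$ if $A\rhd_{\rm ne}e:\mathsf U$ in $\Gamma,i$, and $A(0)\rhd K_0$, $A(1)\rhd K_1$, $a\rhd n$, and the following test **fails**:
$$K_0=K_1,\ \text{ and }e\text{ is the weakening of }K_0\text{ to }\Gamma,i.\tag{2}$$

Every side condition is a decidable property of trees. Hence all four judgments are recursively enumerable.

**Lemma 3.4 (Stability).** *The four judgments are preserved by inert maps, between vertices in the case of points.*

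*Proof.* Induct on derivations. For (N3), factor $fd=cg$ and apply the hypothesis to $g$. The condition in (E2) survives because variables go to variables. The condition in (E3) survives because reindexing of boxes is surjective. The one in (E4) survives because the action on trees is injective. ∎

**Lemma 3.5 (Soundness).** *Types with a common normal form are equal. Terms of the same type with a common normal or point form are equal. Terms with a common neutral form have equal types and are equal.*

*Proof.* Induct on one of the two derivations. The judgment form and the tree determine the last rule of both. For an operation, compare the arguments from left to right. Earlier arguments determine the context and type of later ones, so the hypothesis applies to each; congruence concludes. For (N3), the terms agree at every corner and their type is small, so Lemma 2.3 applies. ∎

Because trees retain all annotations, this proof does not assume injectivity of type constructors. We may therefore use the lemma while building the model.

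## 4. Cubical computability structures

### 4.1. Families and stabilized neutrals

**Definition 4.1.** Let $A$ be a type in a world $\Gamma$. A *family* $X$ over $A$ gives, for every $f:\Delta\to\Gamma$, a set $X_f$ and a map $|{-}|$ from $X_f$ to the terms of type $Af$. It also gives functorial restrictions $X_f\to X_{fg}$, written $s\mapsto sg$, with $|sg|=|s|g$. An *element of $X$* is an element of $X_{\rm id}$.

**Definition 4.2.** The family $\mathrm{St}\,X$ of *stabilized neutrals* is defined as follows. An element $x\in(\mathrm{St}\,X)_f$ is a term $|x|:Af$ together with a component $x_g$ for each $g:\Theta\to\Delta$. Each component is either

- a *value*, meaning an element of $X_{fg}$ over $|x|g$, or
- a *neutral*, meaning a tree $e$ with $|x|g\rhd_{\rm ne}e$.

We require that $x_{gh}=x_gh$ whenever $x_g$ is a value or $h$ is inert.

Restriction is $(xg)_h=x_{gh}$, and $\eta:X\to\mathrm{St}\,X$ is $(\eta s)_g=sg$. A term variable $x$ gives a stabilized neutral, also written $x$, whose component at $g$ is the neutral $g(x)$.

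**Definition 4.3.** A *computability structure* $\mathbf A$ over $A$ is a family over $A$ equipped with:

1. trees $N_f$ with $Af\rhd N_f$, such that $N_{fg}=N_fg$ for inert $g$;
2. a *reification* sending $s\in\mathbf A_f$ to a tree ${\downarrow}s$ with $|s|\rhd{\downarrow}s:Af$, commuting with inert maps;
3. a *reflection* ${\uparrow}:\mathrm{St}\,\mathbf A\to\mathbf A$ that preserves underlying terms, commutes with all maps, and satisfies ${\uparrow}\eta s=s$.

Structures restrict by reindexing. We write ${\downarrow}\mathbf A$ for $N_{\rm id}$. If $x_g$ is a value then $xg=\eta(x_g)$, so
$$x_g\text{ is a value}\quad\Longrightarrow\quad({\uparrow}x)g=x_g.\tag{3}$$

**Notation 4.4 (Binders).** A *line* of structures or elements is one over $\Gamma,i$. Its instance at $r$ is its restriction along $(\mathrm{id},r)$.

A structure or element $t$ *depending on $\mathbf A$* consists of a syntactic object in $\Gamma,x:A$ and a natural assignment. The assignment sends each $s\in\mathbf A_f$ to a semantic object $t(s)$ over the instance of that syntactic object at $(f,|s|)$. We put ${\downarrow}t={\downarrow}(t({\uparrow}x))$, computed in $\Gamma,x:A$. This is a normal form of the syntactic object, and it commutes with inert maps. Several binders are treated in succession.

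### 4.2. Connectives

**Construction 4.5.** Let $\mathbf B$ depend on $\mathbf A$.

- An element of $\Pi(\mathbf A,\mathbf B)$ is an element of $\mathbf B$ depending on $\mathbf A$.
- An element of $\Sigma(\mathbf A,\mathbf B)$ is a pair of an element $s$ of $\mathbf A$ and an element of $\mathbf B(s)$.
- For a line $\mathbf A$ and elements $s_\varepsilon$ of $\mathbf A(\varepsilon)$, an element of $\mathsf{Path}(\mathbf A,s_0,s_1)$ is an element $s$ of $\mathbf A$ over $\Gamma,i$ with $s(\varepsilon)=s_\varepsilon$.

The sets at $f$ are defined in the same way from the restricted data. Underlying terms are formed by the introduction rules. Introduction and elimination are the evident operations, and satisfy $\beta$ and $\eta$. The trees of the types are given by (T1), and reification by (N1).

For reflection, let $E$ be an application or projection and $x$ a stabilized neutral. Define $(x\cdot E)_g$ to be $E(x_g)$ if $x_g$ is a value. Otherwise let it be the tree (E2) with principal argument $x_g$, the other arguments being restricted along $g$ and then reified. Since reification commutes with inert maps, $x\cdot E$ is a stabilized neutral. Put
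$$({\uparrow}x)(s)={\uparrow}(x\cdot\mathsf{app}\,s),\qquad
{\uparrow}x=\big({\uparrow}(x\cdot\mathsf{fst}),\ {\uparrow}(x\cdot\mathsf{snd})\big).$$
The second projection is reflected in $\mathbf B({\uparrow}(x\cdot\mathsf{fst}))$. Its value components lie in that structure by (3).

For paths, define a stabilized neutral $y$ over $\Gamma,i$. Its component at $(g,r)$ is

- the value $s_\varepsilon g$, if $r=\varepsilon$;
- the value $x_g(r)$, if $x_g$ is a value;
- the tree (E2), otherwise.

The first two clauses agree when both apply, and both persist under all maps. The third persists under inert maps. Put ${\uparrow}x={\uparrow}y$, which has the required endpoints by (3). In all three cases, ${\uparrow}\eta s=s$ follows from the same law for the constituent structures.

### 4.3. Local families

**Definition 4.6.** A family $X$ over $A$ is *local* if it has the following property. Given $f:\Delta\to\Gamma$, a term $a:Af$, and elements $s_c\in X_{fc}$ over $ac$ for all corners $c$ of $\Delta$, there is a unique $s\in X_f$ over $a$ with $sc=s_c$ for all $c$.

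**Construction 4.7 (Extension from vertices).** Suppose $X_f$ is given only for maps $f$ out of vertices, functorially in maps of vertices. Let $\widehat X_f$ consist of a term $a:Af$ and elements $s_c\in X_{fc}$ over $ac$. Its restriction along $g$ has the entry $s_ch$ at the corner $d$, where $gd=ch$.

The family $\widehat X$ is local, and we identify it with $X$ at vertices. Every local family is canonically isomorphic to the extension of its vertex part.

**Lemma 4.8.** *If all $\mathbf B(s)$ are local, so is $\Pi(\mathbf A,\mathbf B)$. If $\mathbf A$ is also local, so is $\Sigma(\mathbf A,\mathbf B)$. If a line $\mathbf A$ is local, then $\mathsf{Path}(\mathbf A,s_0,s_1)$ has exactly one element over each term, and so is local.*

*Proof.* For $\Pi$, take a term $a$ and functions $t_c$ at its corners. Given $g:\Theta\to\Delta$ and an argument $s$ over $\Theta$, factor $gd=ch$ for each corner $d$ of $\Theta$. The result must lie over $(ag)(|s|)$ and have corners $(t_ch)(sd)$. Locality of $\mathbf B(s)$ supplies exactly one such element. Uniqueness shows that the assignment is natural and restricts to $t_c$.

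For $\Sigma$, glue the first components and then the second.

For $\mathsf{Path}$, an element over $p$ must lie over $p(i)$ and have the corner $s_\varepsilon c$ at $(c,\varepsilon)$. There is exactly one such element of $\mathbf A$. Its endpoints are $s_0$ and $s_1$, again by locality. ∎

**Construction 4.9 (Booleans).** At a vertex, take pairs $(a,v)$ with $a\rhd_{\rm pt}v:\mathsf{Bool}$ by (P1) or (P2). Let $\mathbf{Bool}$ be their extension, with tree $\mathsf{Bool}$. Reification collects the trees at the corners into a box.

The reflection of $x$ is the element over $|x|$ whose corner at $c$ is $x_c$ if this is a value, and $(|x|c,x_c)$ if it is neutral. This is natural because $x_{ch}=x_ch$ for every map of vertices $h$. The unit law holds corner by corner.

Given a motive $\mathbf C$, branches $t,t'$ and a boolean $s$, define a stabilized neutral $x$ in $\mathbf C(s)$ by
$$x_g=\begin{cases}tg&\text{if }sg=\mathsf{tt},\\ t'g&\text{if }sg=\mathsf{ff},\\ \mathsf{if}\big({\downarrow}(\mathbf Cg),{\downarrow}(sg),{\downarrow}(tg),{\downarrow}(t'g)\big)&\text{otherwise.}\end{cases}$$
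By Lemma 2.3, $sg=\mathsf{tt}$ exactly when every entry of ${\downarrow}(sg)$ is $\mathsf{tt}$, and likewise for $\mathsf{ff}$. So the last clause satisfies (E3) and persists under inert maps. Interpret $\mathsf{if}$ by ${\uparrow}x$. Its $\beta$ laws are instances of (3).

## 5. XTT in computability structures

### 5.1. Universe of Bishop sets

Fix a Grothendieck universe $\mathscr V$ of inaccessible cardinality $\kappa$.

**Definition 5.1.** A *system of codes* is a family $V$ over the closed type $\mathsf U$ with two further pieces of data. The first is a natural assignment to each $A\in V$ of a local computability structure $\mathbf{El}(A)$ over $\mathsf{El}|A|$, with sets in $\mathscr V$. The second is a tree ${\downarrow}A$ with $|A|\rhd{\downarrow}A:\mathsf U$, commuting with inert maps.

Let $\mathrm{Con}\,V$ consist of the following formal expressions:

- $\pi(B,C)$ and $\sigma(B,C)$, where $B\in V$ and $C$ is an element of $V$ depending on $\mathbf{El}(B)$;
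- $\mathsf{path}(B,s_0,s_1)$, where $B$ is a line in $V$ and $s_\varepsilon$ is an element of $\mathbf{El}(B(\varepsilon))$;
- $\mathsf{bool}$.

Decode these by Constructions 4.5 and 4.9, and reify them by (N1). By Lemma 4.8, $\mathrm{Con}\,V$ is a system of codes.

**Construction 5.2.** We make $V^+=\mathrm{St}(\mathrm{Con}\,V)$ a system of codes such that $\mathbf{El}(\eta k)=\mathbf{El}(k)$. Let $A\in V^+$. Put ${\downarrow}A={\downarrow}A_{\rm id}$ if $A_{\rm id}$ is a value, and ${\downarrow}A=A_{\rm id}$ otherwise.

*The family.* For $f$ out of a vertex, put
$$X_f=\begin{cases}\mathbf{El}(A_f)_{\rm id}&\text{if }A_f\text{ is a value},\\ \{(a,e)\mid a\rhd_{\rm ne}e:\mathsf{El}(|A|f)\}&\text{if }A_f\text{ is neutral}.\end{cases}$$
Maps of vertices are inert, so they preserve this alternative. Thus $\widehat X$ is defined.

The maps $f$ for which $A_f$ is a value form a sieve. On it, locality gives a canonical isomorphism $\widehat X_f\cong\mathbf{El}(A_f)_{\rm id}$. Let $\mathbf{El}(A)_f$ be $\mathbf{El}(A_f)_{\rm id}$ on the sieve and $\widehat X_f$ off it, transporting the restriction maps along these isomorphisms. This is realignment in the sense of [OP16], and the result is local.

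*Trees and reification.* Where $A_f$ is a value, use those of $\mathbf{El}(A_f)$. Where $A_f$ is a neutral $e$, put $N_f=\mathsf{El}(e)$. In that case put ${\downarrow}(a,e')=\langle e'\rangle$ at a vertex, and in general
$${\downarrow}s=\big\langle({\downarrow}(sc))^\circ\big\rangle_c.\tag{4}$$
Each entry is a point. This follows from (P2) if $A_{fc}$ is neutral, from (P1) or (P2) if it is $\mathsf{bool}$, and from (P3) otherwise. So (N3) applies. Inert maps preserve the case distinction on $A_f$ and commute with (4). Formula (4) also holds for $\mathbf{Bool}$.

*Reflection.* Define ${\uparrow}x$ over $|x|$ by its corners. If $A_{fc}$ is a value, use the reflection of $xc$ in $\mathbf{El}(A_{fc})$. Otherwise use $x_c$, as for booleans. Naturality and the unit law hold corner by corner. If $A_f$ is itself a value, this agrees with reflection in $\mathbf{El}(A_f)$, because the latter is natural and the family is local.

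All data at $f$ depend only on $Af$. Hence $\mathbf{El}$ is natural, and $\mathbf{El}(\eta k)=\mathbf{El}(k)$ as computability structures.

**Construction 5.3.** The operation $V\mapsto V^+$ preserves inclusions of systems of codes. Define an increasing sequence by $V_0=\emptyset$ and $V_{\alpha+1}=V_\alpha^+$, taking unions at limits. There are countably many worlds and maps, so an element of $V_\kappa^+$ involves fewer than $\kappa$ elements of $V_\kappa$. Thus $V_\kappa^+=V_\kappa$.

Write $\mathbf U$ for this system. It is a computability structure over $\mathsf U$, with sets in a larger Grothendieck universe. Its tree is $\mathsf U$, and its reflection is
$$({\uparrow}x)_g=\begin{cases}(x_g)_{\rm id}&\text{if }x_g\text{ is a value},\\ x_g&\text{otherwise.}\end{cases}$$
If $x_g$ is a value, then $({\uparrow}x)_{gh}=(x_g)_h$. The conditions of Definition 4.2 for ${\uparrow}x$ therefore follow from those for $x$ and $x_g$. The same identity gives the unit law.

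Interpret each code constructor by its image under $\eta$. The decoding equations hold strictly by Construction 5.2.

**Construction 5.4 (Type-case).** Given $A\in\mathbf U$, a motive $\mathbf C$ and branches, define a stabilized neutral $x$ in $\mathbf C(A)$.

If $A_g$ is a value, then $Ag=\eta(A_g)$. Let $x_g$ be the corresponding branch applied to the arguments of $A_g$. For $\mathsf{path}(B,s_0,s_1)$, these are $B(0)$, $B(1)$, the path $B$, and $s_0,s_1$. If $A_g$ is neutral, let $x_g$ be the tree (E2) with principal argument $A_g$.

Interpret type-case by ${\uparrow}x$. Its $\beta$ laws follow from (3).

### 5.2. Coercion

**Lemma 5.5.** *For lines $A$ in $\mathbf U$ there is a natural operation $\mathsf{coe}^{r\to r'}_A:\mathbf{El}(A(r))\to\mathbf{El}(A(r'))$ over syntactic coercion. It is the identity when $r=r'$ or $A$ is constant, and it satisfies (1).*

*Proof.* We define it on lines in $V_\alpha$ by induction on $\alpha$, together with the two identity laws. The clauses do not mention $\alpha$, so the stages agree and limits need no work.

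The codomain is local. It therefore suffices to define the operation at vertices, naturally in maps of vertices. In any other world we take the unique element with those corners over the syntactic coercion.

Let $\Gamma$ be a vertex, $A$ an element of $V_{\alpha+1}$ over $\Gamma,i$, and $s$ the element to be coerced. If $r=r'$, return $s$. Otherwise $r=\varepsilon$ and $r'=1-\varepsilon$, and we inspect $A_{\rm id}$.

1. If it is $\pi(B,C)$ or $\sigma(B,C)$, use the right side of (1). That expression coerces only along lines in $V_\alpha$, where the operation is already defined in all worlds. It lies over the required term by the syntactic equation (1).
2. If it is a path code, take the unique element over the required term (Lemma 4.8).
3. If it is $\mathsf{bool}$, return $s$.
4. If it is a neutral $e$, put $K_0={\downarrow}A(0)$ and $K_1={\downarrow}A(1)$, and perform test (2).

Suppose the test succeeds. Then both endpoints of $A$ have neutral identity components. By Lemmas 3.4 and 3.5, the syntactic line $|A|$ is constant. So $\mathbf{El}(A(0))$ and $\mathbf{El}(A(1))$ have the same elements, and the syntactic coercion of $|s|$ is $|s|$. Return $s$.

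Suppose it fails. Then (E4) gives the neutral $e'=\mathsf{coe}(\varepsilon,i.e,K_0,K_1,{\downarrow}s)$. Every map into $\Gamma$ is inert, so $g\mapsto e'g$ is a stabilized neutral. Return its reflection.

The extension to $\Gamma,i$ of a map of vertices is inert, so it preserves the four cases. It also preserves both outcomes of (2), by injectivity of the action on trees. This proves naturality.

It suffices to check the laws at corners. The law for $r=r'$ holds by definition. For regularity, let $A$ be the weakening of $A'$. Weakening is inert, so $A_{\rm id}$ is the weakening of $A'_{\rm id}$. In case 1, all the lines in (1) are then constant, and the induction hypothesis and $\eta$ laws give $s$. In case 2, the result and $s$ lie over the same term, so they are equal. Case 3 is immediate, and in case 4 the test succeeds.

Finally, (1) holds at a vertex by definition if $r\ne r'$. If $r=r'$, both of its sides are the given element. ∎

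### 5.3. Summary

**Proposition 5.6.** *These constructions form a displayed model over the syntax of XTT.*

*Proof.* Over a context $\Theta$ we take presheaves of *environments* on worlds, each environment $\rho$ lying over a substitution $\gamma:\Gamma\to\Theta$. A type $A$ naturally assigns to $\rho$ a computability structure over $A\gamma$. A term naturally assigns an element of that structure over its own instance.

An environment for $\Theta,x:A$ adds an element, and one for $\Theta,i$ adds a dimension. An environment for $\Theta,\phi$ is one for $\Theta$ such that $\phi\gamma$ holds. Arguments under binders give the semantic objects of Notation 4.4. All our operations commute with restriction, so they define operations on natural assignments, and these commute with substitution.

The connectives, universe, type-case and coercion have been treated. Three groups of rules remain.

*Case analysis on formulas.* An environment satisfying $\phi\vee\psi$ satisfies a disjunct, and we use that branch. The branches agree when both disjuncts hold. No environment satisfies $0=1$. This gives the rules for both types and terms.

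*Boundary separation.* At every corner $c$, the environment $\rho c$ satisfies $\partial r$. The premise therefore gives $a(\rho)c=b(\rho)c$. The underlying terms are equal by the syntactic rule, and $\mathbf{El}(A)$ is local. Hence $a(\rho)=b(\rho)$.

*Composition.* The formula $\partial s$ holds at each corner, so the partial element supplies $a(r')$ there. Glue these elements over the syntactic composite. Naturality and the boundary equation follow from uniqueness of gluing. ∎

Nothing outside Construction 5.4 uses type-case. If it is omitted from the theory, we omit it from the trees and the model too.

## 6. Normalization for XTT

By initiality, the model has a section. Each world $\Gamma$ has a *generic environment* $\rho_\Gamma$ over the identity, sending dimension variables to themselves and each term variable $x$ to ${\uparrow}x$. Write $[\![t]\!]$ for the interpretation of a type or term at $\rho_\Gamma$, and put
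$$\mathrm{nf}(t)={\downarrow}[\![t]\!].$$
This is a function of the judgmental equality class of $t$, and $t\rhd\mathrm{nf}(t)$.

**Lemma 6.1.** *For every map of worlds $f:\Delta\to\Gamma$, we have $[\![t]\!]f=[\![tf]\!]$.*

*Proof.* It suffices to show that $\rho_\Gamma f$ is the interpretation of $f$ at $\rho_\Delta$. Induct on $\Gamma$. At a variable $x:A$, the two sides reflect the variable $f(x)$ in $[\![A]\!]f$ and in $[\![Af]\!]$ respectively. These structures agree by the hypothesis for the preceding context. ∎

The generic environment of an extended world is the weakened generic environment followed by the new variable, reflected if it is a term variable. So reifying an interpreted argument under binders gives its $\mathrm{nf}$ in the extended world.

**Lemma 6.2 (Uniqueness).**

1. *If $A\rhd N$ then $N=\mathrm{nf}(A)$. If $a\rhd n:A$ then $n=\mathrm{nf}(a)$.*
2. *If $a\rhd_{\rm pt}v:A$ then $v=\mathrm{nf}(a)^\circ$.*
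3. *If $a\rhd_{\rm ne}e:A$ then $[\![a]\!]={\uparrow}x$ for some stabilized neutral $x$ in $[\![A]\!]$ with $x_{\rm id}=e$.*

*Proof.* Use simultaneous induction on the height of derivations.

For (T1) and (N1), reification applies the same constructor to the normal forms of the arguments. For (T2) and (N2), claim 3 and the reflection of $\mathbf U$ show that the interpreted code has identity component $e$. Construction 5.2 then gives the claim.

In (N3) and (P2), the premise that $A$ is basic shows in the same way that $[\![A]\!]$ is $\mathbf{Bool}$ or decodes a code with neutral identity component. For (N3), formula (4), Lemma 6.1 and claim 2 give
$$\mathrm{nf}(a)=\langle\mathrm{nf}(ac)^\circ\rangle_c=\langle v_c\rangle_c.$$
For (P2), reflecting and then reifying at a vertex gives $\langle e\rangle$. Rule (P1) is immediate, and (P3) follows from claim 1.

Rule (E1) is the definition of $\rho_\Gamma$. For applications and projections, take $x\cdot E$ from Construction 4.5, where $x$ is supplied by claim 3 for the principal argument. For application to a dimension variable $j$, restrict the stabilized neutral $y$ of that construction along $(\mathrm{id},j)$. For type-case and (E3), take the stabilized neutrals of Constructions 5.4 and 4.9. In each case, the hypotheses identify the identity component with the tree in the conclusion.

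For (E4), let $a$ be the coercion and $e'$ its neutral form. If $\Gamma$ is a vertex, the hypotheses and Lemma 6.1 place us in case 4 of Lemma 5.5, with the test failing. That case returns a reflection of the required form.

If $\Gamma$ is not a vertex, define
$$x_f=\begin{cases}e'f&\text{if }f\text{ is inert},\\ [\![a]\!]f&\text{otherwise.}\end{cases}$$
This is a stabilized neutral with $x_{\rm id}=e'$. No corner of $\Gamma$ is inert, so by (3) the elements ${\uparrow}x$ and $[\![a]\!]$ have the same corners. They lie over the same term in a local structure, and hence are equal. ∎

**Proof of Theorem A.** Normal forms exist because $t\rhd\mathrm{nf}(t)$, and are unique by Lemma 6.2. Equal expressions have the same normal form, and the converse is Lemma 3.5.

To compute the normal form of a well-formed expression, enumerate derivations of $\rhd$ until one for that expression appears. Existence ensures termination, and uniqueness ensures that the result is $\mathrm{nf}(t)$. The model itself need not be effective. Comparing trees decides equality in worlds, and Lemma 2.3 extends this to every context.

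A fully annotated expression determines its type up to equality. To check it, recursively check its arguments against the rule for its head. Then decide that rule's equality and face-formula premises, and compare the resulting type with the proposed one.

Finally, suppose $\Pi(A,B)=\Pi(A',B')$ in a world. By (T1) and uniqueness, the corresponding arguments have the same normal forms, so they are equal by Lemma 3.5. The same argument applies to $\Sigma$ and $\mathsf{Path}$. Lemma 2.3 transfers the result to arbitrary contexts. ∎

## 7. Separated universes

### 7.1. The theory $\mathrm{XTT}^\partial$

Fix $1\le\lambda\le\omega$. The theory $\mathrm{XTT}^\partial$ differs from XTT without type-case in three ways.

1. Boundary separation holds for elements of every type, and for equality of types.
2. There are universes $\mathsf U_k$ for $k<\lambda$, each with the codes, coercion and composition of Section 2. For $j<k$, there is also a code $\mathsf u_j:\mathsf U_k$ decoding to $\mathsf U_j$.
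3. There are functorial lifts $\Uparrow_j^k:\mathsf U_j\to\mathsf U_k$ for $j\le k$. They commute with code constructors and leave decoding and coercion unchanged.

We may add type-case on each $\mathsf U_k$, with a further branch for every $\mathsf u_j$. We may also add *injectivity operators*. Given a line $A$ with $A(\varepsilon)=\pi(B_\varepsilon,C_\varepsilon)$, these produce codes $B$ in context $i$ and $C$ in context $i,x:\mathsf{El}(B)$, with endpoints $B_\varepsilon$ and $C_\varepsilon$. There are corresponding operators for $\sigma$. This alternative follows [PT22] and the closing discussion of [SAG22].

**Lemma 7.1.** *With either addition, a line of codes with endpoints $\pi(B_\varepsilon,C_\varepsilon)$ equals $\pi(B,C)$ for unique $B,C$ with endpoints $B_\varepsilon,C_\varepsilon$. The same holds for $\sigma$.*

*Proof.* The injectivity operators provide $B$ and $C$ directly. With type-case, define
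$$\mathsf{dom}:\mathsf U_k\to\mathsf U_k,\qquad \mathsf{cod}:\Pi(X:\mathsf U_k).\ \mathsf{El}(\mathsf{dom}\,X)\to\mathsf U_k$$
to return the arguments of a $\pi$ code, with default $\mathsf{bool}$, and apply them to the line. The equation and uniqueness follow from boundary separation. ∎

### 7.2. Normalization

**Proof of Theorem B.** Equality of all types and terms is now determined at corners. We repeat Sections 3–6 using **only vertices** as worlds. The normal form in a general world is then the tuple of normal forms at its corners.

Every map is now inert, every family is local, and every box has one entry. A stabilized neutral is just a value or a neutral. The following are all the changes.

*Lines and paths.* A semantic line is a syntactic line together with semantic objects over its two endpoints. The tree of an argument under a dimension binder is the pair of trees of its endpoints.

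Thus $\mathsf{Path}(\mathbf A,s_0,s_1)$ has exactly one element over each term. Reflection returns that element, reification is by (N1), and application to $\varepsilon$ returns $s_\varepsilon$. Neutral path applications do not occur.

*Trees for codes.* Introduce an auxiliary judgment $A\rhd_kK$ for codes in $\mathsf U_k$. Its trees do not record $k$. It has the rule (N1) for each code constructor, including $\mathsf u_j$, with code arguments normalized by $\rhd_k$. It also has the rule
$$\Uparrow_j^kA\rhd_k(j,e)\qquad\text{if }A\rhd_{\rm ne}e:\mathsf U_j.$$
The former rules for codes are replaced by $A\rhd(k,K):\mathsf U_k$ if $A\rhd_kK$. Rule (T1) includes each $\mathsf U_k$, and (T2) produces $\mathsf{El}(j,e)$ from a neutral of type $\mathsf U_j$. A neutral type-case records $k$ and requires $A\rhd_k(j,e)$ for its principal argument.

Rule (E4) now produces $\mathsf{coe}(\varepsilon,K_0,K_1,n)$ from $A(0)\rhd_kK_0$, $A(1)\rhd_kK_1$ and $a\rhd n$. Its side condition is that $K_0\neq K_1$ and that they do not share a head among $\pi,\sigma,\mathsf{path}$.

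*Stability and soundness.* Stability is proved as before. Add the following statement to the induction in Lemma 3.5:
$$A\rhd_kK,\quad A'\rhd_lK,\quad k\le l\quad\Longrightarrow\quad\Uparrow_k^lA=A'.$$
For $(j,e)$, it follows from soundness of neutrals and functoriality. For constructors, it follows because lifts commute with them and preserve decoding. Arguments under dimension binders are equal by separation. In the new (E4), the two lines become equal after lifting, and lifts preserve coercion.

*Universes.* Construct $\mathbf U_k$ by recursion on $k$, using an increasing sequence of Grothendieck universes. Add to $\mathrm{Con}\,V$ the codes $\mathsf u_j$ for $j<k$, decoding to $\mathbf U_j$.

Let $V^+$ be the disjoint union of $\mathrm{Con}\,V$ and the triples $(j,A,e)$ with $j\le k$ and $A\rhd_{\rm ne}e:\mathsf U_j$. Such a triple lies over $\Uparrow_j^kA$ and has tree $(j,e)$. It decodes to the structure of neutral elements of $\mathsf{El}(A)$ from Construction 5.2, with tree $\mathsf{El}(j,e)$.

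Iterate as in Construction 5.3. The structure $\mathbf U_k$ reifies a code with tree $K$ as $(k,K)$. It reflects a neutral $e$ for $A$ as $(k,A,e)$. Type-case is interpreted as before. The injectivity operators return the endpoint data, since every dimension in a vertex is constant.

Define lifts by recursion on stages, commuting with constructors and fixing triples. The same induction shows that they are functorial and preserve decoding and the trees $K$. Preservation of decoding is what makes the recursive clause for dependent arguments well formed.

*Coercion.* Recurse on a stage containing both endpoints. Return the input if $r=r'$. Otherwise let $K_0,K_1$ be the trees of the endpoints.

- If both are headed by $\pi$, or both by $\sigma$, Lemma 7.1 gives semantic lines of arguments from an earlier stage. Use (1). Uniqueness in that lemma gives naturality.
- If both are path codes, take the unique element over the syntactic coercion.
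- Otherwise, if $K_0=K_1$, this tree is $\mathsf{bool}$, some $\mathsf u_j$, or some $(j,e)$. The semantic endpoints are equal, by soundness in the last case. The syntactic line is constant by separation. Return the input.
- In the remaining case, reflect the neutral given by (E4).

Renaming preserves these cases. Regularity and (1) follow as in Lemma 5.5. Lifts preserve the cases and the trees, so induction shows that they preserve coercion.

*The model.* The formula $\partial r$ holds in every vertex. Both forms of boundary separation therefore hold in the displayed model, and composition returns $a(r')$. The rest of Proposition 5.6 is unchanged.

*Uniqueness.* Add to Lemma 6.2 the claim that $A\rhd_kK$ implies that the semantic code $[\![A]\!]$ has tree $K$. For constructors this is immediate. For $\Uparrow_j^kA$ with $A$ neutral, the interpretation is $(j,A,e)$ by claim 3. Under a dimension binder, apply the hypothesis to the two endpoints. The side condition of the new (E4) selects exactly the last clause of coercion. The other cases are unchanged.

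The proof of Theorem A now applies. ∎

### 7.3. Undecidability without injectivity

We encode a word problem so that an equation holds precisely when a path exists. The argument needs a model in which $\Sigma$ is not injective.

**Construction 7.2 (Discrete models).** Interpret contexts as Cartesian cubical sets, $\mathbb I$ as the representable interval, and formulas as subobjects. A type over $\Theta$ is a family of sets indexed by the connected components of $\Theta$. A term is a family of elements. Context extension replaces each component by one copy for each element of its set.

Interpret $\Pi$, $\Sigma$ and $\mathsf{Bool}$ pointwise. Interpret the $\mathsf U_k$ by Grothendieck universes, decoding and lifts by inclusions, and code constructors by the type formers themselves.

The cubical sets $\Theta\times\mathbb I$ and $\Theta$ have the same components, so all lines are constant. A path type is a singleton if its endpoints are equal, and empty otherwise. Coercion is the identity, and composition returns its value at $i=r$. Their equations follow.

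Types and terms are maps into constant presheaves, so they glue along unions of subobjects. Every component contains a $0$-cube, at which $\partial r$ holds. This gives both forms of boundary separation. We obtain a model of $\mathrm{XTT}^\partial$ without type-case or injectivity operators.

Any choice of set for a dependent sum will do, provided it comes with a pairing bijection and lies in the appropriate universe. Use the usual choices with one exception: interpret $\{2\}\times\mathsf{Bool}$ by the set $\{1\}\times\{\mathsf{tt},\mathsf{ff}\}$, representing the pair $(2,b)$ by $(1,\neg b)$.

**Proof of Theorem C.** By the theorem of Markov and Post [Pos47], there is a finitely presented monoid $M$ with undecidable word problem. Suppress $\mathsf{El}$, and let $\Gamma_M$ contain:

- $X:\mathsf U_0$ and $x_0:X$;
- a function $g_a:X\to X$ for each generator $a$, writing $g_w$ for the composite along a word $w$;
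- an element of $\Pi(x:X).\,\mathsf{Path}_X(g_lx,g_{l'}x)$ for each relation $l=l'$;
- $F:X\to\mathsf U_0$ and $u:\Pi(x:X).\,Fx$;
- $q:\Pi(x,y:X).\ \mathsf{Path}_{\mathsf U_0}\big(\sigma(Fx,\_.\mathsf{bool}),\ \sigma(Fy,\_.\mathsf{bool})\big)$.

Write $\bar w=g_wx_0$. For words $w,w'$, form the boolean
$$t_{w,w'}=\mathsf{snd}\Big(\mathsf{coe}^{0\to1}_{i.\,q\,\bar w\,\bar w'\,(i)}\,(u\,\bar w,\mathsf{tt})\Big).$$
We claim that $\Gamma_M\vdash t_{w,w'}=\mathsf{tt}$ iff $w=w'$ in $M$.

Suppose $w=w'$ in $M$. Paths respect functions, and composition makes them symmetric and transitive. A derivation of $w=w'$ therefore gives a path $p$ from $\bar w$ to $\bar w'$. Boundary separation in $\mathsf U_0$ yields
$$q\,\bar w\,\bar w'\,(i)=\sigma(F(p(i)),\_.\mathsf{bool}).$$
By (1) and regularity, $t_{w,w'}=\mathsf{tt}$.

Suppose $w\ne w'$ in $M$. In Construction 7.2, interpret $X$ by $M$, $x_0$ by the unit, and $g_a$ by left multiplication. The paths for the relations then exist. Let $F$ take the value $\{1\}$ at $w$ and $\{2\}$ elsewhere, which determines $u$.

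All the codes $\sigma(Fx,\_.\mathsf{bool})$ denote the same set, so $q$ has an interpretation. Coercion leaves $(1,\mathsf{tt})$ unchanged. Its second projection as an element of $\{2\}\times\mathsf{Bool}$ is $\mathsf{ff}$. Hence $t_{w,w'}=\mathsf{tt}$ is not derivable.

Equality is therefore undecidable. So is type checking, because the constant path at $\mathsf{tt}$ can be introduced with endpoints $t_{w,w'}$ and $\mathsf{tt}$ exactly when that equation holds. ∎

**Remark 7.3 (Canonicity).** Replace the universe in Construction 7.2 by the inductively generated set of codes, and we obtain a model of XTT with type-case. In a world without term variables, it gives a boolean the same value at every corner.

Induction now shows that such worlds have no neutrals. Rule (E1) is unavailable, and (E2) and (E4) require a smaller neutral. In (E3), all entries would be $\mathsf{tt}$ or $\mathsf{ff}$, and hence would be equal. A closed boolean therefore has normal form $\langle\mathsf{tt}\rangle$ or $\langle\mathsf{ff}\rangle$. This recovers the main theorem of [SAG22].

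## 8. Perspective and outlook

The three theorems determine when type-case is needed to decide equality.

| Boundary separation | With type-case | Without type-case or injectivity operators |
|---|---|---|
| Small types (XTT) | decidable | decidable |
| All types, including universes ($\mathrm{XTT}^\partial$) | decidable | undecidable |

Sterling, Angiuli and Gratzer regard internal injectivity as an unwelcome principle for mathematics. Theorem A shows that it can be dropped if the universe is left unseparated. Theorem C shows that it cannot simply be dropped once the universe is separated.

Our results concern fully annotated syntax with universes à la Tarski, and our decision procedure uses proof search. The conjecture in [SAG19] also asks for a *practical* algorithm, for a syntax with Russell-style universes and fewer annotations. We have not supplied that algorithm or an elaboration of that syntax. Nor have we treated XTT as a fragment of a univalent theory, where the computability structures of large types would need Kan operations of their own.
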